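\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\mcR}{\mathcal{R}}

\title[The singular support bound for resonances]
{A short proof of the singular support bound for resonances in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christiansen and Cunningham showed that the singular support of the potential
controls both the density of resonances of a one-dimensional Schr\"odinger
operator above a logarithmic curve and the size of a logarithmic region with
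only finitely many resonances. We give a short, elementary proof of their
theorem. It consists of one estimate for the Jost solutions at a single point,
followed by an average of Jensen's formula over disks centered on the real axis.
The same argument gives the density bound in windows at distance $r$ from the
origin whose length is large compared with $\log r$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
This paper concerns the resonances of $-\frac{d^2}{dx^2}+V$ near the real axis,
for a bounded, compactly supported, complex-valued potential $V$. We write
$\mcR_V$ for the resonances, listed with multiplicity, and $|\ch E|$ for the
length of the convex hull of $E\subset\Real$, with $|\ch\emptyset|=0$.

In large disks the number of resonances depends on the support of $V$: the disk
of radius $r$ contains $\frac2\pi|\ch\supp V|\,r+o(r)$ of them \cite{Zw,Fr}. The
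picture is different in the regions
\[
\hat L_M:=\{\lambda\in\Complex:\ \im\lambda>-M\log(1+|\lambda|)\},\qquad M>0.
\]
By work of Lax--Phillips and Vainberg, a smooth potential has only finitely many
resonances in each $\hat L_M$; see \cite[Section 4.6]{DZ}. For general $V$,
Christiansen and Cunningham found that the relevant quantity is
\[
\ell:=|\ch\sing\supp V|.
\]
Our purpose is to give a simpler proof of their main result,
\cite[Theorem 1.1]{CC}.

\begin{theorem}[Christiansen--Cunningham]\label{t:main}
Let $V\in L^\infty_c(\Real;\Complex)$ and $M>0$. For either choice of sign,
\begin{equation}\label{eq:main}
\limsup_{r\to\infty}
\frac{\#\{\lambda_j\in\mcR_V\cap\hat L_M:\ \pm\re\lambda_j>0,\ |\lambda_j|<r\}}{r}
\le\frac{\ell}{\pi}.
\end{equation}
If in addition $M\ell<1$, then $\mcR_V\cap\hat L_M$ is bounded.
\end{theorem}

Examples in \cite{Zw,CC} show that the constant in \eqref{eq:main} cannot be
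lowered. With no extra work, our proof gives the following local form of
\eqref{eq:main}, which is not stated in \cite{CC}.

\begin{theorem}\label{t:local}
Let $V\in L^\infty_c(\Real;\Complex)$ and $M>0$. Suppose that $h=h(r)$ satisfies
$0<h\le r$ and $h/\log r\to\infty$ as $r\to\infty$. For either choice of sign,
\[
\limsup_{r\to\infty}
\frac{\#\{\lambda_j\in\mcR_V\cap\hat L_M:\ \pm\re\lambda_j>0,\
r\le|\lambda_j|<r+h\}}{h}\le\frac{\ell}{\pi}.
\]
\end{theorem}

\subsection{Overview and connections to earlier work}
We keep the general plan of \cite{CC}: split off a smooth part of $V$, bound an
analytic function in logarithmic regions, and count its zeros. The estimate and
the count are both done differently.

In \cite{CC} the estimate comes from the scattering determinant. It rests on a
representation of the reflection coefficients from \cite{Fr} (see also
\cite{Si}), a perturbation lemma for these coefficients, and inductive bounds on
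derivatives of their integrands \cite[Lemmas 2.2, 3.1, 3.2]{CC}. In Section
\ref{s:jost} we use instead the Wronskian of the two Jost solutions, evaluated
at the midpoint of $\ch\sing\supp V$. Each solution then crosses only half of
that interval, and a first-order estimate for it is enough for both parts of
Theorem \ref{t:main}.

The count in \cite{CC} uses a Jensen formula for ellipses from \cite{Ko}, a
comparison of two families of ellipses with three logarithmic curves, and the
asymptotic formula for the number of resonances in a disk. In Section
\ref{s:count} we apply the ordinary Jensen formula to disks whose radius is a
large multiple of $\log r$, and integrate over the center. The zeros to be
counted are close to the real axis relative to this radius, so they all receive
nearly the same weight. This gives the sharp constant.

The tools themselves are not new. The integral equation and the WKB expansion
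for Jost solutions are classical; see \cite{DT,Ma}. Averaging Jensen's formula
over the center is also a known device; see for example \cite[Section 5]{GS}.
Among related results, Galkowski \cite{Ga} derives logarithmic resonance-free
regions from smoothing properties of the wave group. Cunningham \cite{Cu} has
recently bounded the number of resonances in logarithmic regions, in all odd
dimensions, in terms of an indicator function for the scattering determinant.
No estimate from any of these works is used below.

\section{Preliminaries}\label{s:prelim}

Translating $V$ does not move its resonances, so we assume throughout that
\[
\sing\supp V\subset[-\ell/2,\ell/2].
\]
Fix $b>0$ with $\supp V\subset(-b,b)$. The Jost solutions $u_\pm(x,\lambda)$ are
defined by
\[
-u_\pm''+Vu_\pm=\lambda^2u_\pm,\qquad
u_\pm(x,\lambda)=e^{\pm i\lambda x}\quad\text{for }\pm x\ge b.
\]
They are $C^1$ in $x$, with locally absolutely continuous derivative, and
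$u_\pm,u_\pm'$ are entire in $\lambda$. Their Wronskian does not depend on $x$.
We evaluate it at $x=0$ and set
\begin{equation}\label{eq:F}
F(\lambda):=\frac{u_-u_+'-u_-'u_+}{2i\lambda}
=\frac12\left(u_-(0,\lambda)\,\frac{u_+'(0,\lambda)}{i\lambda}
+u_+(0,\lambda)\,\frac{u_-'(0,\lambda)}{-i\lambda}\right).
\end{equation}
Thus $\lambda F(\lambda)$ is entire. Resonances are the poles of the meromorphic
continuation of the resolvent $(-\frac{d^2}{dx^2}+V-\lambda^2)^{-1}$, whose
kernel is
\[
\frac{i}{2\lambda F(\lambda)}\,u_-(\min\{x,y\},\lambda)\,u_+(\max\{x,y\},\lambda).
\]
The only fact we need from scattering theory is the standard one that
\emph{$\lambda_0\ne0$ is a resonance of multiplicity $k$ if and only if it is a
zero of $F$ of order $k$.} This is often stated for the Fredholm determinant
$\det(I+VR_0(\lambda)\mathbf 1_{[-b,b]})$, where $R_0$ is the free resolvent
\cite[Chapter 2]{DZ}. That determinant equals $F(\lambda)$ by the Jost--Pais
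identity on the line; see \cite[Section 4]{GM} or \cite{Si}.

We also recall Jensen's formula. If $F$ is holomorphic near the disk
$\{|\lambda-t|\le\rho\}$ and $F(t)\ne0$, then
\begin{equation}\label{eq:jensen}
\sum_{F(\zeta)=0}\log^+\frac{\rho}{|t-\zeta|}
=\frac1{2\pi}\int_0^{2\pi}\log|F(t+\rho e^{i\theta})|\,d\theta-\log|F(t)|,
\end{equation}
where zeros are repeated according to order and $\log^+=\max\{\log,0\}$.

\section{Jost solutions above logarithmic curves}\label{s:jost}

For $a>\ell/2$ we use the abbreviations
\[
\sigma=\sigma(\lambda):=\max\{0,-\im\lambda\},\qquad
\delta=\delta(\lambda):=\frac{e^{2a\sigma}}{|\lambda|}.
\]
The next lemma says that at $x=0$ the Jost solutions have the same Cauchy data
as $e^{\pm i\lambda x}$, up to a relative error $O(\delta)$. Constants, including
those implicit in $O(\cdot)$, may depend on $V$, $a$ and $T$, but not on
$\lambda$.

\begin{lemma}\label{l:jost}
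Let $a>\ell/2$ and $T>0$. For $\lambda\in\hat L_T$ with
$|\lambda|\ge1+2\|V\|_{L^1}$,
\begin{equation}\label{eq:cauchy}
u_\pm(0,\lambda)=1+O(\delta),\qquad
\frac{u_\pm'(0,\lambda)}{\pm i\lambda}=1+O(\delta),
\end{equation}
and consequently
\begin{equation}\label{eq:key}
F(\lambda)=1+O(\delta+\delta^2).
\end{equation}
\end{lemma}

\begin{proof}
Inserting \eqref{eq:cauchy} in \eqref{eq:F} gives \eqref{eq:key}. The reflection
$x\mapsto-x$ exchanges the two signs in \eqref{eq:cauchy}, so it is enough to
treat $u_-$. The function $m:=e^{i\lambda x}u_-$ satisfies
\[
m''-2i\lambda m'=Vm,\qquad m=1\quad\text{for }x\le-b.
\]
Since $u_-(0)=m(0)$ and $u_-'(0)=m'(0)-i\lambda m(0)$, we have to show that
\begin{equation}\label{eq:goal}
m(0)=1+O(\delta),\qquad m'(0)/\lambda=O(\delta).
\end{equation}

Take $\psi\in C_c^\infty((-a,a))$ equal to $1$ near $[-\ell/2,\ell/2]$, and write
$V=U+W$ with $U=\psi V$. Then $W$ is smooth and supported in $(-b,b)$. We compare
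$m$ with an approximate solution for the potential $W$. Fix an integer
$N\ge2bT$, so that
\begin{equation}\label{eq:N}
e^{2b\sigma}\le(1+|\lambda|)^{2bT}\le|2\lambda|^N,
\end{equation}
and define
\[
g_0:=1,\qquad g_{k+1}(x):=\int_{-b}^x(g_k''-Wg_k)\,dy,\qquad
g:=\sum_{k=0}^N\frac{g_k}{(2i\lambda)^k}.
\]
The $g_k$ are smooth and independent of $\lambda$, and for $k\ge1$ they vanish on
$(-\infty,-b]$. In particular $g-1$ and $g'$ are $O(|\lambda|^{-1})$, uniformly
on $[-b,0]$. Because $g_k''-Wg_k=g_{k+1}'$, the sum telescopes:
\[
g''-2i\lambda g'-Wg=(2i\lambda)^{-N}g_{N+1}'.
\]
Hence $w:=m-g$ vanishes for $x\le-b$ and solves
\[
w''-2i\lambda w'=Vw+f,\qquad f:=Ug-(2i\lambda)^{-N}g_{N+1}'.
\]
Using $\supp U\subset(-a,a)$ for the first term of $f$, and \eqref{eq:N} for the
second, we get
\begin{equation}\label{eq:f}
\int_{-b}^0e^{-2\sigma y}|f(y)|\,dy\le Ce^{2a\sigma}.
\end{equation}

Integrating the equation for $w$ from $-b$ gives
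\[
w'(x)=\int_{-b}^xe^{2i\lambda(x-y)}(Vw+f)(y)\,dy,\qquad
\lambda w(x)=\int_{-b}^x\frac{e^{2i\lambda(x-y)}-1}{2i}\,(Vw+f)(y)\,dy.
\]
Both kernels have modulus at most $e^{2\sigma(x-y)}$. So for $-b\le x\le0$,
\begin{equation}\label{eq:J}
\max\{|w'(x)|,\,|\lambda w(x)|\}\le e^{2\sigma x}J,\qquad
J:=\int_{-b}^0e^{-2\sigma y}|Vw+f|\,dy<\infty.
\end{equation}
Substituting \eqref{eq:f} and \eqref{eq:J} in the definition of $J$, we find
\[
J\le\frac{\|V\|_{L^1}}{|\lambda|}\,J+Ce^{2a\sigma}\le\frac12J+Ce^{2a\sigma},
\]
so $J\le2Ce^{2a\sigma}$. By \eqref{eq:J}, both $w(0)$ and $w'(0)/\lambda$ are
$O(\delta)$. Since $m=g+w$ and $|\lambda|^{-1}\le\delta$, this proves
\eqref{eq:goal}.
\end{proof}

\section{Counting resonances above logarithmic curves}\label{s:count}

We record two consequences of \eqref{eq:key}. For $a>\ell/2$, $T>0$ and
$|\lambda|$ sufficiently large,
\begin{align}
|F(\lambda)|&\ge\tfrac12&&\text{if }\im\lambda\ge0,\label{eq:lower}\\
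\log|F(\lambda)|&\le4a\,\sigma(\lambda)+C&&\text{if }\lambda\in\hat L_T.
\label{eq:upper}
\end{align}
Indeed, $\delta=|\lambda|^{-1}$ in the first case, and $\delta\le e^{2a\sigma}$
in the second. The bound \eqref{eq:upper} is the counterpart of
\cite[Lemma 4.2]{CC}.

\begin{proof}[Proof of Theorem \ref{t:local}]
We take the sign $+$. For the other sign, apply the same argument to
$\overline{F(-\bar\lambda)}$, which also satisfies \eqref{eq:lower} and
\eqref{eq:upper}. Fix $a>\ell/2$ and a small $\eta>0$, and put
\[
\rho:=\frac{2M}{\eta}\log(1+2r),\qquad I:=[r-\rho,\,r+h+\rho].
\]
Throughout, $r$ is large and constants are independent of $r$.

Let $\lambda_1,\dots,\lambda_n$ be the resonances being counted. They lie in the
lower half-plane by \eqref{eq:lower}, so $|\im\lambda_j|\le M\log(1+2r)$. As
$\re\lambda_j>0$, we also have $0\le|\lambda_j|-\re\lambda_j\le|\im\lambda_j|$.
Therefore
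\begin{equation}\label{eq:near}
\bigl|\lambda_j-|\lambda_j|\bigr|\le2|\im\lambda_j|\le\eta\rho.
\end{equation}

For $t\in I$, every point $\lambda$ of the disk $\{|\lambda-t|\le\rho\}$ satisfies
$|\lambda|\ge r/2$ and $|\im\lambda|\le\rho<\frac{3M}{\eta}\log(1+r/2)$. The disk
thus lies in $\hat L_T$ with $T=3M/\eta$, and \eqref{eq:upper} holds on it. The
mean value of $\sigma$ on its boundary is $\rho/\pi$. Hence \eqref{eq:jensen},
\eqref{eq:lower} and \eqref{eq:upper} give
\begin{equation}\label{eq:disk}
\sum_{j=1}^n\log^+\frac{\rho}{|t-\lambda_j|}\le\frac{4a\rho}{\pi}+C,
\qquad t\in I.
\end{equation}

Now integrate over $t$. For each $j$, the interval $I$ contains the points
$t=|\lambda_j|+\rho s$ with $|s|\le1$, and at these points
$|t-\lambda_j|\le\rho(|s|+\eta)$ by \eqref{eq:near}. It follows that
\[
\int_I\log^+\frac{\rho}{|t-\lambda_j|}\,dt\ge2\rho\,c(\eta),\qquad
c(\eta):=\int_0^1\log\frac1{s+\eta}\,ds.
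\]
Since $I$ has length $h+2\rho$, integrating \eqref{eq:disk} and dividing by
$2\rho h$ yields
\[
c(\eta)\,\frac nh\le\Bigl(1+\frac{2\rho}{h}\Bigr)
\Bigl(\frac{2a}{\pi}+\frac{C}{2\rho}\Bigr).
\]
As $r\to\infty$ we have $\rho\to\infty$ and $\rho/h\to0$, so the right side tends
to $2a/\pi$. Finally, $c(\eta)\to\int_0^1\log(1/s)\,ds=1$ as $\eta\downarrow0$.
Letting $\eta\downarrow0$ and $a\downarrow\ell/2$, we obtain
$\limsup_{r\to\infty}n/h\le\ell/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $n(r)$ be the numerator in \eqref{eq:main}. It is finite because
$\lambda F(\lambda)$ is entire and not identically zero. Given $\varepsilon>0$,
Theorem \ref{t:local} with $h=r$ provides $r_0>0$ such that
\[
n(2s)-n(s)\le(\ell/\pi+\varepsilon)\,s\qquad\text{for }s\ge r_0.
\]
For $r\ge2r_0$, add these inequalities for $s=r/2,\,r/4,\dots,r/2^k$, where
$r_0\le r/2^k<2r_0$. The result is $n(r)\le n(2r_0)+(\ell/\pi+\varepsilon)r$,
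which proves \eqref{eq:main}.

If $M\ell<1$, choose $a>\ell/2$ with $2aM<1$. Then
$\delta\le|\lambda|^{-1}(1+|\lambda|)^{2aM}\to0$ as $|\lambda|\to\infty$ in
$\hat L_M$. By \eqref{eq:key} with $T=M$, we have $F(\lambda)\to1$ there, so the
zeros of $F$ in $\hat L_M$ form a bounded set.
\end{proof}

The estimates above use only that $V$ is integrable and compactly supported.
Both theorems therefore hold for $V\in L^1_c(\Real;\Complex)$ as well, with the
nonzero resonances defined as the zeros of $F$.

\end{document}
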